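# A barrier proof of boundedness, and a direct proof of relaxation, for the voltage–conductance equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou, Perthame, Salort and Zhou proved that the steady state of the linear voltage–conductance equation is bounded and that solutions converge to it. We give simpler proofs of both theorems. Boundedness follows from one comparison with an explicit barrier, with no iteration and no hypoellipticity. Convergence follows from one test function and the Poincaré inequality on an interval, with no compactness theorem. The method also gives the sharp pointwise Gaussian bound on the steady state.

## 1. Introduction

### The problem

Let $0<V_F<V_E$ and $g_L,g_{\rm in},a,\sigma>0$. On $\Omega=(0,V_F)\times(0,\infty)$ consider

$$
\partial_tp+\partial_v(Jp)+\partial_g\Big(\frac{g_{\rm in}-g}{\sigma}\,p\Big)-D\,\partial_g^2p=0,
\qquad J=g(V_E-v)-g_Lv,\quad D=\frac a\sigma. \tag{1}
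$$

We have $J=(V_E-v)(g-\gamma(v))$, where $\gamma(v)=g_Lv/(V_E-v)$. Put $g_F=\gamma(V_F)$. The boundary conditions are zero flux at $g=0$ and

$$
p|_{v=0}=p|_{v=V_F}=0\quad(g<g_F),\qquad
(Jp)|_{v=0}=(Jp)|_{v=V_F}\quad(g>g_F). \tag{2}
$$

Solutions may be classical or weak; the definition is in Section 2. A *steady state* is a time-independent solution that is a probability density. The following are Theorems 1 and 2 of [6].

**Theorem A.** *Every steady state $p^*$ belongs to $L^\infty(\Omega)$.*

**Theorem B.** *Let $p^*$ be a steady state, and let $p$ be a solution whose initial value is a probability density $p^0\le C_0p^*$. Then $p(t)\le C_0p^*$ for all $t\ge0$, and*

$$
\int_\Omega\Big(\frac{p(t)}{p^*}-1\Big)^2p^*\,dv\,dg\longrightarrow0\qquad(t\to\infty).
$$

### Previous results

- Perthame and Salort [12] treated existence and uniqueness of $p^*$ and proved $p^*\in L^q$ for $q<8/7$.
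- Dou, Perthame, Salort and Zhou [6] proved Theorems A and B. For Theorem A they first reach $L^q$ for $q<4/3$. A chain of six weighted estimates then raises the exponent, and an Alikakos iteration concludes. For Theorem B they use entropy dissipation, weak limits, a bound on $\partial_tp$ for prepared data, the Aubin–Lions lemma and a density argument.
- Dou, Kong, Xu and Zhou [5] proved exponential ergodicity by constructing and analysing an associated stochastic process.
- Fonte Sánchez and Mischler [7] proved well-posedness in weighted $L^2$, the bound $e^{\alpha g}p^*\in L^\infty$ for all $\alpha>0$, and exponential convergence with constructive constants. They establish ultracontractivity through interior hypoelliptic regularization, Nash's argument and Moser iteration. They then apply a Doeblin–Harris theorem. For the nonlinear existence theory, see also [8].

### What is new

The main contribution is the two proofs. Theorem A comes from the barrier of Lemma 3, which is a strict supersolution above any prescribed set of voltages of small measure. This replaces all the integrability estimates and the iteration. In Theorem B, identity (10) replaces the weak limits and the compactness argument. We do not reprove the exponential rates of [5, 7].

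The same method gives the following refinement, which to my knowledge is new. It is not needed for Theorems A and B.

**Proposition C.** *We have $p^*\le C\,e^{-(g-g_{\rm in})^2/(2a)}$ a.e., with $C$ computable from the parameters.*

This decay is optimal, since $\int p^*\,dv$ is a multiple of the same Gaussian [12].

### Sources of the ideas

Lemma 1 is a version of the general relative entropy inequality of Michel, Mischler and Perthame [11]. Viewing $\sup_gp^*$ as a function of $v$ comes from [6, 12]. Lemma 3 is inspired by the maximum principle on sets of small measure [2], and its term $\beta(v)J$ is akin to the twisted weights of kinetic theory, as in [7]. Testing in the velocity variable to recover a spatial derivative is an idea used in [1].

No estimate from these papers is assumed. The only nonelementary input to Theorem A is Friedrichs' mollification lemma, which justifies the chain rule for weak solutions. Theorem B also uses interior smoothness and positivity. These follow from the classical theorems of Hörmander and Bony, exactly as in [6].

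## 2. One integration by parts

Set $M=e^{-(g-g_{\rm in})^2/(2a)}$, $u=p/M$ and $d\mu=M\,dv\,dg$. Subscripts $t,v,g$ denote derivatives. Equation (1) becomes $u_t+\mathcal Au=0$, where

$$
\mathcal Au=(Ju)_v-Lu,\qquad
Lu=\frac DM(Mu_g)_g=Du_{gg}-\frac{g-g_{\rm in}}\sigma u_g .
$$

The zero-flux condition becomes $u_g=0$ at $g=0$, and (2) is unchanged.

Let $Q=(0,\infty)\times(0,V_F)\times[0,\infty)$. A **solution** is a function $0\le u\in C([0,\infty);L^1(\mu))$ of constant mass with the following properties.

- We have $u_g\in L^1_{\rm loc}(Q)$, and $\iint(-u\varphi_t-Ju\varphi_v+Du_g\varphi_g)\,d\mu\,dt=0$ for all $\varphi\in C_c^\infty(Q)$.
- As $v\to0$ and as $v\to V_F$, the function $u(\cdot,v,\cdot)$ converges locally in measure, and the limits satisfy (2).

This class contains the classical solutions with which [6] computes. It also contains the nonnegative variational solutions of [7, Theorem 2.2]. Indeed, the Green formula there shows that both $\arctan p$ and its square converge weakly to their boundary values, which forces convergence in measure.

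A **weight** is a positive, locally Lipschitz function $w$ on $\overline\Omega$, with $w_g$ and $w_{gg}$ continuous, such that $w+|\mathcal Aw|\le Ce^{Cg}$ and

$$
w_g(v,0)\le0,\qquad (Jw)(V_F,g)\le(Jw)(0,g). \tag{3}
$$

Positive constants are weights, since $J_v=-(g+g_L)<0$.

A **truncation** is a bounded concave function $H\in C^2([0,\infty))$ with $H(0)=0$. Write $K(s)=H(s)-sH'(s)$. Both $H'$ and $K$ are nonnegative and bounded.

**Lemma 1.** *Let $u$ be a solution and $H$ a truncation. Let $w$ be either a weight or a time-independent solution with $0<w\le Ce^{Cg}$ a.e. Put $h=u/w$. Then, for $0\le t_0<t_1$,*

$$
\Big[\int wH(h)\,d\mu\Big]_{t_0}^{t_1}\ \ge\ \int_{t_0}^{t_1}\!\!\int\Big(K(h)\,\mathcal Aw+Dw\,|H''(h)|\,h_g^2\Big)d\mu\,dt. \tag{4}
$$

*Proof.* Let $y=\Phi(u,w):=wH(u/w)$, with $\Phi(u,0)=0$. The function $\Phi$ is homogeneous of degree one, and its partial derivatives are $H'(h)$ and $K(h)$. So it is Lipschitz and nondecreasing in each variable. Also $0\le y\le Ce^{Cg}$. Denote the integrand on the right of (4) by $\Sigma$.

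*The computation.* For smooth functions, the chain rule gives

$$
y_t+\mathcal Ay=H'(h)(u_t+\mathcal Au)+\Sigma. \tag{5}
$$

At $g=0$ we have $y_g=K(h)w_g\le0$. Moreover $(Jy)|_{V_F}\le(Jy)|_0$. For $g<g_F$ this follows from the sign of $J$. For $g>g_F$ it follows from $Jy=\Phi(Ju,Jw)$, (2) and (3). Hence

$$
\int\mathcal Ay\,d\mu=\int_0^\infty[Jy]_{v=0}^{v=V_F}M\,dg+DM(0)\int_0^{V_F}y_g|_{g=0}\,dv\le0,
$$

and integrating (5) gives (4).

*Justification.* Extend $u$ evenly in $g$. The extension satisfies, in distributions,

$$
u_t+(J(v,|g|)u)_v-Du_{gg}+b(g)u_g=0,\qquad b(g)=\operatorname{sign}(g)\frac{|g|-g_{\rm in}}\sigma .
$$

Let $u^\eta$ be its mollification by a nonnegative kernel that is even in $g$. Then $u^\eta_g=0$ at $g=0$. Friedrichs' lemma [4, Lemma II.1] states that $(ju^\eta)_v-((ju)_v)^\eta\to0$ in $L^1_{\rm loc}$ if $j$ is locally Lipschitz and $u\in L^1_{\rm loc}$. Since $u_g\in L^1_{\rm loc}$, we get $u^\eta_t+\mathcal Au^\eta\to0$ in $L^1_{\rm loc}(Q)$. If $w$ is not a weight, mollify it in the same way.

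Multiply (5), for the mollified functions, by $0\le\varphi\in C_c^\infty(Q)$ with $\varphi_g=0$ at $g=0$. Integrate by parts and use $y_g\le0$ at $g=0$. Let $\eta\to0$ along a sequence for which the mollified functions and their $g$-derivatives converge a.e. Fatou's lemma, applied to the nonnegative term in $\Sigma$, gives

$$
-\iint y\,(\varphi_t+J\varphi_v+L\varphi)\,d\mu\,dt\ge\iint\Sigma\,\varphi\,d\mu\,dt .
$$

Take $\varphi=\theta(t)\zeta(v)\chi(g/n)$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$. Let the cutoffs $\theta$ and $\zeta$ increase to the indicators of $(t_0,t_1)$ and $(0,V_F)$. By dominated convergence, the term containing $\varphi_v$ tends to

$$
\iint[Jy]_{v=0}^{v=V_F}\,\chi(g/n)\,M\,dg\,dt\le0 .
$$

Finally, $L[\chi(g/n)]$ is uniformly bounded and vanishes for $g<n$. Letting $n\to\infty$ gives (4). ∎

Let $H_1(s)=s$ for $s\le1$ and $H_1(s)=1+\tanh(s-1)$ for $s>1$. This is a truncation. Its function $K$ vanishes on $[0,1]$ and is positive on $(1,\infty)$.

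**Corollary 2.** *Let $u$ be a time-independent solution and $w$ a weight. If $\mathcal Aw>0$ a.e. on $\{u>w\}$, then $u\le w$ a.e.*

*Proof.* With $H=H_1$, (4) gives $\int_{\{u>w\}}K(h)\,\mathcal Aw\,d\mu\le0$. The integrand is positive, so the set is null. ∎

## 3. Proof of Theorem A

By Corollary 2, we need a supersolution only where the solution is large. For bounded $g$, this happens only above a small set of voltages.

**Lemma 3 (the barrier).** *There are $\varepsilon,G,C>0$, depending only on the parameters, with the following property. For every measurable $E\subset(0,V_F)$ with $|E|\le\varepsilon^3$, there is a weight $W$ such that $1\le W\le Ce^{2\sigma g}$ and*

$$
\mathcal AW>0\quad\text{a.e. on }\{v\in E\}\cup\{g>G\}.
$$

*Proof.* For $0<\varepsilon\le1$ and $|E|\le\varepsilon^3$, define

$$
\boxed{\,W=\lambda\cosh(2\sigma g-1)+\beta(v)J-\sqrt{J^2+\varepsilon^2},\qquad
\beta(v)=\varepsilon^{-3}\,|E\cap(0,v)|.\,}
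$$

The first term handles the boundary conditions and large $g$. The second gains from transport where $J$ is not small. The third gains from diffusion where $J$ is small.

Write $\omega=\cosh(2\sigma g-1)$, $S=\sqrt{J^2+\varepsilon^2}$, $r=\beta J-S$ and $q=\beta-J/S$. Thus $W=\lambda\omega+r$. Since $0\le\beta\le1$,

$$
|r|\le2|J|+1\le C(1+g),\qquad r_g=(V_E-v)q,\qquad|q|\le2 .
$$

Here and in the rest of this proof, $C$ is independent of $\varepsilon$ and $E$.

*Choice of $\lambda$.* We have $\omega'(0)<0$, and $(1+g)/\omega$ is bounded. So we can fix $\lambda$, independently of $\varepsilon$ and $E$, so large that

$$
W\ge1,\qquad W_g(v,0)\le0,\qquad (V_E-V_F)\,W(V_F,g)\le V_E\,W(0,g).
$$

For the last inequality, note that the right side minus the left side is at least $\lambda V_F\omega-C(1+g)$. Since $J(V_F,g)\le g(V_E-V_F)$ and $J(0,g)=gV_E$, condition (3) follows. The other properties of a weight, and the bound $W\le Ce^{2\sigma g}$, are clear.

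*Choice of $G$.* Direct differentiation gives

$$
\mathcal A\omega=\big[2(g-g_{\rm in})\tanh(2\sigma g-1)-g-g_L-4a\sigma\big]\,\omega,
$$

$$
\mathcal Ar=\beta'J^2+D(V_E-v)^2\frac{\varepsilon^2}{S^3}-(g+g_L)(r+Jq)+\frac{g-g_{\rm in}}\sigma(V_E-v)q .
$$

With $\kappa=D(V_E-V_F)^2$, we obtain

$$
\mathcal AW\ge\beta'J^2+\kappa\frac{\varepsilon^2}{S^3}+F(g),\qquad F(g)=\lambda\,\mathcal A\omega-C(1+g)^2 . \tag{6}
$$

The function $F$ is continuous and does not depend on $\varepsilon$ or $E$. It tends to $+\infty$, because $\mathcal A\omega\sim g\omega$. Fix $G>0$ such that $F>0$ on $(G,\infty)$. The first two terms on the right of (6) are nonnegative, so $\mathcal AW>0$ for $g>G$.

*Choice of $\varepsilon$.* For a.e. $v\in E$ we have $\beta'(v)=\varepsilon^{-3}$. For such $v$:

- if $|J|\ge\varepsilon$, then $\beta'J^2\ge1/\varepsilon$;
- if $|J|\le\varepsilon$, then $\kappa\varepsilon^2/S^3\ge\kappa/(3\varepsilon)$.

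It therefore suffices to choose $\varepsilon$ so that $\min(1,\kappa/3)/\varepsilon+\min F>0$. ∎

**Proof of Theorem A.** Let $u^*=p^*/M$. Since $u^*_g$ is locally integrable, $u^*(v,\cdot)$ is continuous on $[0,G]$ for a.e. $v$. Hence the sets

$$
E_k=\Big\{v:\ \max_{0\le g\le G}u^*(v,g)>k\Big\}
$$

decrease to a null set as $k\to\infty$. Fix $k\ge1$ with $|E_k|\le\varepsilon^3$, and let $W$ be the barrier for $E_k$.

Where $u^*>kW$ we have $u^*>k$, so either $v\in E_k$ or $g>G$. Thus $\mathcal A(kW)>0$ a.e. on $\{u^*>kW\}$. Corollary 2 gives

$$
u^*\le kW\le Ck\,e^{2\sigma g}. \tag{7}
$$

Since $e^{2\sigma g}M$ is bounded, so is $p^*$. ∎

## 4. Proof of Theorem B

**Interior smoothness and positivity.** As in [6], we use two classical results.

Hörmander's theorem [10] states that distributional solutions of $(X^2+Y+c)u=0$, with smooth coefficients, are smooth if $X$, $Y$ and their brackets span every tangent space. Since $[\partial_g,J\partial_v]=(V_E-v)\partial_v$, both $u$ and $u^*$ are smooth in the interior.

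The strong maximum principle [3, 9] states that, if $f\ge0$ is smooth and $(D\partial_g^2+Y)f\le0$ for a smooth vector field $Y$, then zeros of $f$ propagate along $\pm\partial_g$ and along forward trajectories of $Y$. It applies to $u^*$, because $(L-J\partial_v)u^*=J_vu^*\le0$. So the zero set of $u^*$ is $Z\times(0,\infty)$, with $Z$ closed in $(0,V_F)$. The set $Z$ is also open, since $J(v,\cdot)$ takes both signs. As $u^*\not\equiv0$, we conclude that $u^*>0$ in $\Omega$.

From now on, $h=p/p^*$ and $\|f\|^2=\int_\Omega f^2p^*\,dv\,dg$.

**Step 1: consequences of Lemma 1.** By (7), we may take $w=C_0u^*$ and $H=H_1$. This gives

$$
\int wH_1(u(t)/w)\,d\mu\ge\int u(0)\,d\mu=\int u(t)\,d\mu .
$$

Since $H_1(s)\le s$, with strict inequality for $s>1$, we get $u(t)\le w$. Thus $0\le h\le C_0$, which is the first assertion.

Next, let $\tilde u$ be any solution such that $\tilde h=\tilde u/u^*$ is bounded, say by $N$. Take $w=u^*$ and a truncation equal to $3Ns-s^2$ on $[0,N]$. By (4) and conservation of mass, for every constant $c$,

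$$
\|\tilde h(t_1)-c\|^2+2D\int_{t_0}^{t_1}\|\tilde h_g\|^2dt\le\|\tilde h(t_0)-c\|^2 .
$$

With $\tilde u=u$ and $c=1$, this shows that $\|h(t)-1\|$ is nonincreasing and that $\int_0^\infty\|h_g\|^2dt<\infty$. With $\tilde u=u(\cdot+s)-u+C_0u^*$ and $c=C_0$, it gives

$$
\|h(t+s)-h(t)\|^2\le\|h(s)-h(0)\|^2\le C_0\|p(s)-p^0\|_{L^1}.
$$

Fix $\delta>0$. For $\tau>0$ small enough, the time average $f(t)=\frac1\tau\int_0^\tau h(t+s)\,ds$ therefore satisfies

$$
\|f(t)-h(t)\|\le\delta\qquad\text{for all }t\ge0. \tag{8}
$$

**Step 2: one test function.** Choose a compact rectangle $R=I\times I'\subset\Omega$ with $C_0^2\int_{\Omega\setminus R}p^*\le\delta^2$. Let $\mathcal X=L^2((0,\infty)\times R)$. Since $p^*$ has a positive minimum on $R$, we have $h_g\in\mathcal X$. Hence

$$
f_g\in\mathcal X,\qquad f_{tg}=\frac{h_g(\cdot+\tau)-h_g}\tau\in\mathcal X .
$$

The equations for $u$ and $u^*$ show that $h$, and therefore $f$, solves

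$$
f_t+(V_E-v)(g-\gamma)f_v=Df_{gg}+Bf_g,\qquad B=2D\frac{u^*_g}{u^*}-\frac{g-g_{\rm in}}\sigma . \tag{9}
$$

The coefficient $B$ is bounded on $R$. Take $\rho=\rho(g)$ smooth and supported in the interior of $I'$, with $\int\rho=1$. Define

$$
m(t,v)=-\int\rho'\,(g-\gamma)f\,dg=\int\rho f\,dg+\int\rho\,(g-\gamma)f_g\,dg .
$$

The second expression and the Poincaré inequality on $I'$ give $f-m\in\mathcal X$. Now differentiate the first expression in $v$, use (9), and integrate by parts in $g$:

$$
m_v=\frac1{V_E-v}\int\big[(D\rho''-B\rho')f_g-\rho f_{tg}\big]\,dg-\gamma'\int\rho f_g\,dg . \tag{10}
$$

Only $f_g$ and $f_{tg}$ appear on the right, so $m_v\in\mathcal X$. Let $c(t)$ be the mean of $m(t,\cdot)$ over $I$. The Poincaré inequality on $I$ gives $m-c\in\mathcal X$, and hence $f-c\in\mathcal X$.

**Step 3: conclusion.** Since $0\le f\le C_0$, replacing $c(t)$ by the nearest point of $[0,C_0]$ does not increase $|f-c|$. Make this replacement. As $f-c\in\mathcal X$, there are times $t_n\to\infty$ with $f(t_n)-c(t_n)\to0$ in $L^2(R)$. By the choice of $R$,

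$$
\limsup_n\|f(t_n)-c(t_n)\|\le\delta .
$$

The constant closest to $h(t)$ in the norm $\|\cdot\|$ is its mean, which is $1$. Monotonicity and (8) now give

$$
\lim_{t\to\infty}\|h(t)-1\|\le\limsup_n\|h(t_n)-c(t_n)\|\le2\delta .
$$

Since $\delta$ is arbitrary, Theorem B follows. ∎

Uniqueness of the steady state was not used, and it follows from the theorem. Given two steady states $p_1$ and $p_2$, apply Theorem B with $p^*=(p_1+p_2)/2$ and $p=p_1$.

## 5. Complement: proof of Proposition C

In this section, all constants are computable from the parameters.

**The level $k$ in (7) is computable.** Apply Lemma 1 to $u^*$, with the constant weight $w=k\ge1$ and $H(s)=s/(1+s)$. Then $K(s)=s^2/(1+s)^2\le\sqrt s$ and $|H''(s)|=2/(1+s)^3$. Put $z=1-(1+u^*/k)^{-1/2}$. By (4), the Cauchy–Schwarz inequality and $\int u^*d\mu=1$,

$$
8D\int z_g^2\,d\mu\le\int(g+g_L)\sqrt{u^*/k}\;d\mu\le Ck^{-1/2}.
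$$

Also $z^2\le u^*/k$, so $\int z^2d\mu\le1/k$. For $v\in E_k$ we have $\max_{[0,G]}z(v,\cdot)>1/4$. The embedding $H^1(0,G)\subset L^\infty(0,G)$ gives

$$
\frac{|E_k|}{16}\le\int_0^{V_F}\max_{0\le g\le G}z^2\,dv\le C\int(z^2+z_g^2)\,d\mu\le Ck^{-1/2}.
$$

Thus (7) holds with $k=C\varepsilon^{-6}$.

**The factor $e^{2\sigma g}$ can be removed.** Let $G_1=\max(g_F,g_{\rm in})$. Take a smooth function $0\le\chi(g)\le1$, equal to $1$ for $g\le G_1+1$ and to $0$ for $g\ge G_1+2$. Set

$$
w=\chi+(1-\chi)\,\frac{g-G_1}{J}.
$$

This function is smooth and lies between two positive constants. It is a weight, because $w=1$ near $g=0$ and $Jw$ is nonincreasing in $v$.

For $g>G_1+2$ and $0<v<V_F$ we have $(Jw)_v=0$, and

$$
w=\frac1{V_E-v}\Big(1-\frac{G_1-\gamma(v)}{g-\gamma(v)}\Big)
$$

satisfies $w_g>0$ and $w_{gg}<0$. Hence in this region

$$
\mathcal Aw=-Dw_{gg}+\frac{g-g_{\rm in}}\sigma w_g>0 .
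$$

By (7), there is a computable $k'$ with $u^*\le k'w$ for $g\le G_1+2$. Corollary 2 extends this inequality to all of $\Omega$. Since $w$ is bounded, $p^*\le CM$. ∎
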